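\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{braket}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle #2|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{DQC1 at the Heisenberg and Landauer Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logical qubits of a \textbf{DQC1} computation evolve under a unital channel. We determine how precisely such channels can estimate the normalised trace of an $n$-qubit unitary. With $k$ clean qubits, $Q$ queries and any number of maximally mixed qubits, the optimal error is $\Theta(2^{-k}+1/Q)$. The Heisenberg limit is thus reached with only a constant number of clean qubits beyond those that store the answer. With thermal logical qubits the optimal error falls exponentially in their number, at a rate that we find. If a $d$-dimensional logical state can instead be prepared afresh for every run, a small error $\eps$ costs $\Theta(1/\kappa\eps^2)$ queries, where $\kappa=d(\sqrt{\lambda_{\max}}-\sqrt{\lambda_{\min}})^2$ depends on its extreme eigenvalues. This last lower bound allows inverse queries and adaptive circuits, and assumes a large register with auxiliary workspace at most a fixed fraction of $n$. In that setting the original one-qubit algorithm is optimal at every temperature.
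\end{abstract}

\maketitle

\section{Introduction}

A computation that outputs a number must write it somewhere, and a blank memory has a thermodynamic price~\cite{landauer}. Quantum algorithms usually need far more blank memory than their output occupies, since their whole workspace starts in a pure state. One may ask how much of this purity a quantum speed-up really requires.

The one-clean-qubit model, \textbf{DQC1}~\cite{KL}, is a natural place to pose the question, because all of its purity sits in the logical qubit. Xuereb, Campbell, Goold and Xuereb~\cite{XCGX} showed that this qubit undergoes a unital channel in every \textbf{DQC1} algorithm and deduced a Tasaki-Crooks relation. For the standard trace estimation circuit they found that the temperature of the qubit affects both its fluctuations and the quality of the result. Their analysis leaves open what the best unital dynamics can achieve with given thermodynamic resources.

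Here we answer this for trace estimation. Unitality limits the precision of a single run through a counting argument, and we construct a circuit that attains this limit and the Heisenberg limit together. For repeated runs we find a second limit, on the Fisher information that one query can supply, and attain it for every logical state.

Section~\ref{sec:model} sets out the model and earlier work. Section~\ref{sec:single} derives our main result, the optimal precision of a single run, and Section~\ref{sec:many} treats repeated runs. Section~\ref{sec:thermo} applies both to thermal qubits and to entropy production. The longer proofs are given in the appendices.

\section{The \textbf{DQC1} Model with Several Logical Qubits}
\label{sec:model}

Let $U$ be an unknown unitary on a register of $n$ qubits and let $N=2^n$. Writing $\tau$ for the normalised trace on any space, we wish to estimate
\begin{equation}
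\mu=\text{Re}\,\tau(U).
\end{equation}
A \textit{run} has the following form:
\begin{enumerate}
\item $k$ logical qubits start in a state $\rho$ of dimension $d=2^k$, while the register and $a$ auxiliary qubits start maximally mixed;
\item arbitrary gates, independent of $U$ and possibly chosen at random, alternate with \textit{queries}, which apply $U$ or $U^\dagger$ to the register controlled on a qubit outside it;
\item the $k+a$ qubits outside the register are measured in the computational basis.
\end{enumerate}
A protocol consists of one or more runs, each of which may depend on earlier outcomes. It is \textit{$(\eps,\delta)$-accurate} if, for every $U$, its output is within $\eps$ of $\mu$ with probability at least $1-\delta$. We take $\eps\le1/6$ and $\delta<1/2$, and let $Q$ be the largest total number of queries that it can make. The letter $C$ and the $O(\cdot)$ notation refer to absolute constants unless stated otherwise.

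By deferring measurements, several runs can be regarded as one run whose logical state contains all the logical qubits consumed. Bounds on a single run therefore concern the \textit{total} purity of a protocol. Bounds on repeated runs concern the purity available \textit{at one time}.

The circuit of Knill and Laflamme~\cite{KL} uses one logical qubit and one query. With polarisation $\alpha$ its mean signal is $\alpha\mu$~\cite{datta}, so it needs of order $1/\alpha^2\eps^2$ runs. Recent improvements to the cost of each run keep this $\eps^{-2}$ repetition~\cite{zhangshao}. Amplitude estimation~\cite{BHMT} applied to $n$ Bell pairs needs only $O(1/\eps)$ queries, which is the Heisenberg limit~\cite{nayakwu}, but it uses more than $2n$ clean qubits. Bravyi \textit{et al.}~\cite{bravyi} reduce the qubits beyond the register to $O(\log1/\eps)$, with the register itself still initialised.

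The closest algorithm to ours is that of Wo\'zniakowski~\cite{wozniakowski} for the mean of a Boolean function. It applies amplitude estimation to $O(\eps^{-2})$ random samples and so uses $O(\log1/\eps)$ qubits, of which $2\log_2(1/\eps)$ are needed just to index the samples. Fujii \textit{et al.}~\cite{fujii} showed that very few clean qubits suffice for error reduction, and Somma and Boixo~\cite{somma} reached the Heisenberg limit with one clean qubit for the different task of estimating a Hamiltonian parameter.

Less is known about lower bounds. Tang and Wright~\cite{tangwright} proved that $\Omega(\eps^{-2})$ queries are necessary in large dimension if $U^\dagger$ is unavailable. Girish~\cite{girish} and Shao~\cite{shao} bound the Fourier growth of \textbf{DQC1} algorithms and obtain lower bounds for Forrelation. At the first Fourier level, which governs the estimation of a mean, the bound in Ref.~\cite{girish} is linear in the number of queries, just as for a pure-state computer. We know of no earlier bound beyond $\Omega(1/\eps)$ for trace estimation when $U^\dagger$ is available.

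\section{Precision of Unital \textbf{DQC1} Channels}
\label{sec:single}

We begin with what unitality forbids. Let $k_\delta(\rho)$ be the largest integer $j\le k$ such that the $2^{k-j}$ largest eigenvalues of $\rho$ sum to at least $1-\delta$. This is the number of clean qubits that can be distilled from $\rho$ with failure probability $\delta$, as in the resource theory of purity~\cite{HHO,gour}.

Choose $J=\lceil1/\eps\rceil$ values $\mu_i\in[-1,1]$ more than $2\eps$ apart. They are realised by inputs $U_i=e^{i\phi_i\sigma^z}\otimes I$ with $\cos\phi_i=\mu_i$. Given an accurate run, define $0\le T_i\le I$ by letting $\tr(\sigma T_i)$ be the probability of an output within $\eps$ of $\mu_i$, on input $U_i$ and with logical state $\sigma$. By unitality the output distribution for $\sigma=I/d$ does not depend on the input. The $J$ events are disjoint, so $\sum_i\tr T_i\le d$, and for some $i$
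\begin{equation}
\tr T_i\le d/J,\qquad \tr(\rho T_i)\ge1-\delta .
\end{equation}
These inequalities give $J<2d$, so $j=\lfloor\log_2J\rfloor\le k$. Since $\tr T_i\le2^{k-j}$, the quantity $\tr(\rho T_i)$ is at most the sum of the $2^{k-j}$ largest eigenvalues of $\rho$. Hence
\begin{equation}
k_\delta(\rho)\ge\lfloor\log_2(1/\eps)\rfloor .
\label{eq:purity}
\end{equation}
The inputs of this family with $\mu=0$ and $\mu=3\eps$ differ in norm by at most $\arcsin3\eps\le\pi\eps$. Each query increases the trace distance between the corresponding states by at most this amount, which gives the usual Heisenberg bound
\begin{equation}
Q\ge(1-2\delta)/\pi\eps .
\label{eq:heis}
\end{equation}

To meet both bounds we write $\mu$ into a phase. An index register of $b$ clean qubits can address $K=2^b$ randomly Pauli-conjugated copies of $(U+U^\dagger)/2$ in superposition. Their average equals $\mu I$ up to a fluctuation of size $K^{-1/2}$. Evolution under one such average dephases after a time $\sqrt K$, which is why direct subsampling needs $K\sim\eps^{-2}$. We instead attach a different average to each position of a maximally mixed \textit{pointer}, and keep the pointer moving. The fluctuations then add in quadrature, as in the coherent averaging of NMR~\cite{haeberlen}, and coherence lasts for a time of order $K$.

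Appendix~\ref{app:phase} proves the following. For $t>0$, $b\ge0$ and $0<\gamma\le1/2$ there is a random circuit $G$, using a control qubit and $b+c_0$ clean ancillas with $c_0$ an absolute constant, that makes
\begin{equation}
O\!\left(t+\frac{t^2}{2^b\gamma}+\ln\frac1\gamma\right)
\label{eq:cost}
\end{equation}
queries and satisfies, for every $U$ and every control state $\psi$,
\begin{equation}
\E\,\big\|(G-G_t)\ket{\psi,0}\big\|_2^2\le\gamma,\qquad G_t=e^{-it\mu\ketbra11}.
\label{eq:gate}
\end{equation}
Here $(G-G_t)\ket{\psi,0}$ is an operator from the maximally mixed qubits to the whole system, and $\|Z\|_2^2=\tr(Z^\dagger Z)/D_{\rm mix}$, with $D_{\rm mix}$ the dimension of those qubits. In particular the ancillas are returned clean, up to the stated error.

The gate for time $2^j$ needs about $j$ index qubits. Phase estimation has exactly that many to spare if its most sensitive qubit is prepared first. Fix $0<\theta\le1/2$ and take
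\begin{equation}
b=\lceil\log_2(10/\eps\theta)\rceil
\end{equation}
output qubits, labelled $0,\dots,b-1$, together with $c_0$ ancillas. For $j=b-1,\dots,0$ in turn, put qubit $j$ in the state $\ket+$ and apply $G$ with
\begin{equation}
t_j=2^{j-1}\pi,\qquad \gamma_j=2^{-10}\,\theta\,2^{-(b-1-j)/2},
\end{equation}
\textit{using the still blank output qubits $0,\dots,j-1$ as the index}. Then apply the inverse Fourier transform and measure.

With ideal gates this is phase estimation of $-\mu/4$. For an integer $\ell\ge2$, its error exceeds $(\ell+1)2^{-b}$ with probability at most $1/[2(\ell-1)]$~\cite[Sec.~5.2.1]{NC}. Taking $\ell=\lceil1/\theta\rceil+1$ gives $\mu$ to within $\eps$, except with probability $\theta/2$. The errors of the actual gates add in the norm $(\E\|\cdot\|_2^2)^{1/2}$, and $\sum_j\sqrt{\gamma_j}\le\sqrt\theta/4$. The failure probability is therefore at most $(\sqrt{\theta/2}+\sqrt\theta/4)^2<\theta$. By Eq.~\eqref{eq:cost} the number of queries is
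\begin{equation}
\sum_{j<b}O\!\left(\frac{2^{(b+j)/2}}{\theta}+\ln\frac1{\gamma_j}\right)=O\!\left(\frac1{\eps\theta^2}\right).
\end{equation}

For a mixed $\rho$ with $k_{\delta-\theta}(\rho)\ge b+c_0$, we first sort its eigenvectors by eigenvalue, as in algorithmic cooling~\cite{SV}. This leaves $b+c_0$ qubits in $\ket{0\cdots0}$ with probability at least $1-\delta+\theta$, and we run the circuit on those. We have proved our main result.

\medskip\noindent\textbf{Result 1.} \textit{Every $(\eps,\delta)$-accurate single run, with any $n\ge1$ and any $a$, obeys Eqs.~\eqref{eq:purity} and~\eqref{eq:heis}. Conversely, if $0<\theta\le\delta$ and}
\begin{equation}
k_{\delta-\theta}(\rho)\ge\log_2(1/\eps\theta)+C,
\end{equation}
\textit{there is an $(\eps,\delta)$-accurate single run with $O(1/\eps\theta^2)$ queries. In particular, with $k$ clean qubits, $Q$ queries and $\delta=1/3$, the optimal error is}
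\begin{equation}
\eps_{\rm opt}=\Theta\!\left(2^{-k}+1/Q\right).
\label{eq:main}
\end{equation}

Up to constants, then, unitality and the Heisenberg bound are the only obstacles to precision in a single run. Neither cost depends on the size of the register.

\section{\textbf{DQC1} \& the Information in a Query}
\label{sec:many}

With repeated runs the answer can accumulate in a classical memory, and Eq.~\eqref{eq:purity} no longer restricts $\rho$. Purity still limits the speed. To see this, consider the random reflection
\begin{equation}
U=\sum_{x=1}^N z_x\ketbra{e_x}{e_x},
\label{eq:ensemble}
\end{equation}
where $\{e_x\}$ is a Haar-random basis and the $z_x$ are independent signs with mean $m\in[0,1/2]$. Let $M=2^{k+a}$. Since $U=U^\dagger$, every query can be taken to be $O=U\otimes\Lambda+I\otimes(I-\Lambda)$ for a fixed projector $\Lambda$ on $\mathbb C^M$.

Let $X=V_qOV_{q-1}\cdots OV_0$, where $q\ge1$ and the $V_j$ are fixed contractions. Appendix~\ref{app:score} shows that, for every $0<\eta\le1$,
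\begin{equation}
\big|\partial_m\E\,\tau(X)\big|^2\le\tfrac43\,(q+\zeta)\,\big(\E\,\tau(X^\dagger X)+q\eta\big),
\label{eq:key}
\end{equation}
with $\zeta=(2qM/\eta)^C/\sqrt N$. The trace of a circuit thus responds to $m$ at a rate of order $\sqrt q$, whereas a single matrix element can respond at a rate of order $q$.

The proof is a noncommutative counterpart of the decision tree argument of O'Donnell and Servedio~\cite{OS}, in which only the variables that are read contribute to the derivative. The event that $z_x$ is read becomes a projector $\Pi_x$. The contributions of different $x$ are uncorrelated at leading order because a query can only influence later queries.

Now take a run with circuit $W$ and $q$ queries, and let $A=d\rho\otimes I$. Its outcome $i$, with projector $E_i$, has average probability $p_m(i)=\E\,\tau(AW^\dagger E_iW)$. The Fisher information is $F=\sum_i(\partial_mp_m(i))^2/p_m(i)$. Put $B=\sum_i[\partial_m\ln p_m(i)]E_i$ and hold this operator fixed. By unitality $\tau(W^\dagger BW)$ does not depend on $U$, so for any constant $c$
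\begin{equation}
F=\partial_m\E\,\tau\big(W^\dagger BW(A-c)\big).
\label{eq:fisher}
\end{equation}
Let $\lambda_{\max}$ and $\lambda_{\min}$ be the extreme eigenvalues of $\rho$, and choose $c=d\sqrt{\lambda_{\max}\lambda_{\min}}$. The convex function $(u-c)^2/u$ takes the same value at $u=d\lambda_{\min}$ and $u=d\lambda_{\max}$, whence
\begin{equation}
(A-c)^2\le\kappa A,\qquad \kappa=d\big(\sqrt{\lambda_{\max}}-\sqrt{\lambda_{\min}}\big)^2 .
\label{eq:kappa}
\end{equation}
The operator inside Eq.~\eqref{eq:fisher} contains $2q$ queries and has mean square norm at most $\kappa F$. Apart from the terms in $\zeta$ and $\eta$, Eq.~\eqref{eq:key} therefore gives $F\le\frac83\kappa q$.

Appendix~\ref{app:runs} retains these terms and accounts for the use of the same $U$ in every run. Appendix~\ref{app:attain} gives a matching protocol, built from the gate of Eq.~\eqref{eq:gate}. Together they prove the following.

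\medskip\noindent\textbf{Result 2.} \textit{Consider $(\eps,1/3)$-accurate protocols with any number of adaptive runs, each starting from a fresh copy of $\rho$, and let $\kappa>0$. Every such protocol with $n\ge C[k+a+\log_2(Q/\eps)]$ has}
\begin{equation}
Q\ge\frac1{144\,\kappa\,\eps^2}.
\label{eq:lower}
\end{equation}
\textit{For every $n$ there is such a protocol with $a=O(\log\log(1/\eps))$ and}
\begin{equation}
Q=O\!\left(\frac{d}{\kappa\eps}+\frac1{\kappa\eps^2}\right).
\label{eq:upper}
\end{equation}

Suppose that $n$ exceeds a sufficiently large constant times $k+a+\log(1/\eps)+|\log\kappa|$, and that $a$ is large enough for this protocol. The optimal cost is then $\Theta(1/\kappa\eps^2)$ for every logical state once $\eps\le1/d$. For $k$ clean qubits $\kappa=d$, and with Eq.~\eqref{eq:heis} we obtain, at every precision,
\begin{equation}
Q_{\rm opt}=\Theta\!\left(\frac1\eps+\frac1{2^k\eps^2}\right).
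\label{eq:trade}
\end{equation}
Each extra clean qubit halves the cost, up to an overall constant, until the Heisenberg limit is reached.

\section{The thermodynamics of optimal trace estimation}
\label{sec:thermo}

As in Ref.~\cite{XCGX}, let each logical qubit be thermal for the Hamiltonian $-\omega\sigma^z$, with polarisation $\alpha=\tanh\beta\omega\in(0,1)$. With $h$ the binary entropy in nats, define
\begin{equation}
D_\alpha=\ln2-h\!\left(\tfrac{1-\alpha}2\right),\qquad \mathcal V_\alpha=(1-\alpha^2)(\beta\omega)^2 .
\end{equation}
These are the relative entropy of the qubit from infinite temperature and its heat capacity in units of $k_B$.

By Strassen's theorem~\cite{strassen,KV}, the least number of eigenvalues of $k$ such qubits that sum to at least $1-\delta$ has logarithm $k(\ln2-D_\alpha)-\sqrt{k\mathcal V_\alpha}\,\Phi^{-1}(\delta)+O(\ln k)$. Here $\Phi$ is the normal distribution function, and the estimate is uniform for $\delta$ in compact subsets of $(0,1)$. Applying Result~1 with $\theta=k^{-1/2}$ gives the best error of a single run,
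\begin{equation}
\ln\frac1{\eps_{\rm opt}}=kD_\alpha+\sqrt{k\mathcal V_\alpha}\,\Phi^{-1}(\delta)+O(\ln k),
\label{eq:thermal}
\end{equation}
for fixed $\alpha$ and $\delta$ as $k\to\infty$. It is attained with $O(k/\eps_{\rm opt})$ queries. A fixed $\theta$ gives $O(1/\eps)$ queries, with $\delta$ replaced by $\delta-\theta$ in the second term. The same $k$ qubits, spent one at a time in the standard circuit, give an error of order $1/\alpha\sqrt k$.

For repeated runs with $k$ thermal qubits each,
\begin{equation}
\kappa=\frac{4\sinh^2(k\beta\omega/2)}{\cosh^k\beta\omega}.
\end{equation}
When $k=1$ this lies between $\alpha^2$ and $2\alpha^2$. Under the hypothesis of Result~2, no use of deeper circuits, inverse queries or feedback improves on the $1/\alpha^2\eps^2$ queries of Knill and Laflamme by more than a constant factor. When $k\alpha\ll1$ we have $\kappa\approx k^2\alpha^2$. This quadratic gain resembles the one known for phase estimation with mixed probes~\cite{modi}, where the optimum is also set by the spectrum of the initial state~\cite{fiderer}.

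Finally, the entropy production of the logical qubit equals its increase in entropy~\cite{XCGX}. In the standard circuit, for an input with real trace, this is
\begin{equation}
h\!\left(\tfrac{1-\alpha\mu}2\right)-h\!\left(\tfrac{1-\alpha}2\right)\ge\tfrac12\alpha^2(1-\mu^2)
\end{equation}
per run, and so $\Omega((1-\mu^2)/\eps^2)$ in total. In the circuit of Result~1 the increase cannot exceed $k\ln2-S(\rho)$, where $S$ is the von Neumann entropy. At fixed $\delta$ this is $\ln(1/\eps)+O(1)$ for clean qubits, and $(1+o(1))\ln(1/\eps)$ at any fixed finite temperature.

A logarithmic cost is unavoidable for an agent who does not know the input. Draw $U$ uniformly from the $J$ inputs of Section~\ref{sec:single}. A unital channel cannot lower entropy, so for each choice of the random gates the input-averaged state of the measured qubits gains at least the Holevo quantity of the ensemble. Averaging over the gates and using Fano's inequality, the gain is at least $(1-\delta)\ln(1/\eps)-\ln2$. At leading order and up to the factor $1-\delta$, our circuit produces only the entropy that Landauer's principle charges for recording the answer.

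\section{Discussion \& Conclusions}

We have turned the unitality of \textbf{DQC1} channels into matching bounds on what they can compute. In a single run the optimal error is fixed by the distillable purity and the number of queries, Eq.~\eqref{eq:main}, and its dependence on temperature is given by Eq.~\eqref{eq:thermal}. Compared with the standard algorithm, the optimal one makes quadratically fewer queries and produces exponentially less entropy. For repeated runs, the worth of a query is set by the single number $\kappa$.

Result~1 places no restriction on the workspace, but the lower bound of Result~2 does. Its proof needs the circuit to have small matrix elements between different eigenvectors of $U$, and this fails if the auxiliary qubits can hold a second copy of the register. We do not know whether Eq.~\eqref{eq:lower} survives with an arbitrary polynomial number of auxiliary qubits. We have also made no attempt to optimise the constants or the dependence on $\theta$. Since the gate of Eq.~\eqref{eq:gate} is coherent, it may be useful as a subroutine in other computations where purity is scarce.

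\onecolumngrid
\appendix
\section*{Appendices}

\section{Writing the Trace into a Phase}
\label{app:phase}

Here we prove Eqs.~\eqref{eq:cost} and~\eqref{eq:gate}. Let $K=2^b$. The circuit consists of $L$ independent blocks, each simulating a Hamiltonian for a time $T$, where $T$ is a power of two. Both parameters are fixed at the end.

\subsection{One block}

The pointer is maximally mixed and has dimension $T$, with basis $\ket r$ and Fourier basis $\ket{\tilde l}$. For $0\le r<T$ and $0\le j<K$, let $P_{r,j}$ be an $n$-qubit Pauli operator. Each of the $2n$ bits labelling it is an independent, uniformly random polynomial of degree at most two over $\mathbb F_2$ in the bits of $(r,j)$. The second-order Reed-Muller code has no nonzero dual word of weight below eight~\cite{MS}, so any four of these operators are independent and uniform. Define
\begin{equation}
\bar U_r=\frac1K\sum_{j}P_{r,j}\,\frac{U+U^\dagger}2\,P_{r,j}^\dagger,\qquad
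V=\sum_r\ketbra rr\otimes(\bar U_r-\mu),\qquad
H_0=\frac{2\pi}T\sum_{l=0}^{T-1}l\,\ketbra{\tilde l}{\tilde l},
\end{equation}
and, for a coupling $0<\lambda\le1$,
\begin{equation}
H=H_0+\lambda\ketbra11\otimes(\mu+V).
\end{equation}
The operator $\mu+V=\sum_r\ketbra rr\otimes\bar U_r$ is a linear combination of unitaries built from queries, so using it requires no knowledge of $\mu$.

Since $e^{-iTH_0}=I$, the evolution $e^{-iTH}$ is the identity when the control is $\ket0$. When the control is $\ket1$ it is $e^{-i\lambda T\mu}Y$, with $Y=e^{-iT(H_0+\lambda V)}$. Consider $f(\lambda)=\tau(Y)$. We have $f(0)=1$ and $f'(0)=-iT\tau(V)=0$. The level spacings of $H_0$ are nonzero multiples of $2\pi/T$, so integrating over one period removes all terms that are off-diagonal in the Fourier basis:
\begin{equation}
f''(0)=-T\int_0^T\tau\big(Ve^{-iuH_0}Ve^{iuH_0}\big)\,du=-T^2\tau(\bar V^2),\qquad \bar V=\frac1T\sum_r(\bar U_r-\mu).
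\end{equation}
Duhamel's formula and H\"older's inequality also give $|f'''(\lambda)|\le T^3\tau(|V|^3)$ for all real $\lambda$.

The operators $P_{r,j}\frac{U+U^\dagger}{2}P_{r,j}^\dagger-\mu$ have mean zero, operator norm at most $2$, and normalised trace of the square at most $1$. Pairwise independence gives $\E\,\tau(\bar V^2)\le1/KT$. In the fourth moment of $\bar U_r-\mu$, every term with an unrepeated index vanishes, and at most $3K^2$ terms remain. Hence $\E\,\tau(V^4)\le48/K^2$ and $\E\,\tau(|V|^3)\le19K^{-3/2}$. By Taylor's theorem,
\begin{equation}
|1-\E\,\tau(Y)|\le\frac{\lambda^2T}{2K}+\frac{4(\lambda T)^3}{K^{3/2}}.
\label{eq:block}
\end{equation}

\subsection{Many blocks}

Conjugate each block by a fresh uniform Pauli operator on the pointer and register. The resulting $Y_1,\dots,Y_L$ are independent, and each has mean $\E\,\tau(Y)$ times the identity. Set $\lambda=t/LT$, so that the scalar phases multiply to $e^{-it\mu}$. Then Eq.~\eqref{eq:block} gives
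\begin{equation}
\E\,\|Y_L\cdots Y_1-I\|_2^2=2-2\,\text{Re}\,[\E\,\tau(Y)]^L\le\frac{t^2}{LTK}+\frac{8t^3}{L^2K^{3/2}}.
\label{eq:blocks}
\end{equation}
Put $y=t^2/K\gamma$ and $s=\lceil128(t+y+\ln(1/\gamma))\rceil$. Let $T$ be the least power of two that is at least $\ln(3s/\gamma)$, and let $L=\lceil s/T\rceil$. Then $s\le LT=O(s)$, $L\le s$ and $\lambda\le1$.

The first term of Eq.~\eqref{eq:blocks} is at most $\gamma/128$. The second is at most $8\cdot128^{-3/2}\,\gamma\,T^2\sqrt{\gamma/s}$. Since $T\le2\ln(3s/\gamma)$ and $\ln^2(3u)\le4\sqrt u$ for $u\ge1$, we have $T^2\sqrt{\gamma/s}\le16$. The sum of the two terms is therefore below $\gamma/4$.

\subsection{Implementation}

The operator $H/(2\pi+1)$ is exactly the $\ket0$-block of a unitary that uses $O(1)$ queries and $b+O(1)$ ancillas. The $b$ index qubits are put in uniform superposition and select $j$. One qubit selects $U$ or $U^\dagger$. One, rotated according to the control qubit, supplies the factor $\lambda\ketbra11$. One, rotated according to $l$, supplies $H_0/2\pi$, and one combines the two terms of $H$. A query with several controls costs one further ancilla, which is returned clean.

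We use optimal Hamiltonian simulation in the following form~\cite{lowchuang,GSLW}. Given a unitary whose $\ket0$-block is $H/h_0$, there is a circuit with $O(1)$ more ancillas whose $\ket0$-block is within $\xi$ of $e^{-iTH}$ in operator norm. It makes $O(h_0T+\ln(1/\xi))$ calls to that unitary, its inverse and their controlled versions.

On clean ancillas such a circuit differs from $e^{-iTH}$ by at most $\sqrt{2\xi}$, including the amplitude that leaves the clean subspace. With $\xi=e^{-2T}$, each block costs $O(T)$ queries, and the $L$ blocks together incur an error of at most $\sqrt2Le^{-T}\le\sqrt\gamma/2$. Adding the error $\sqrt\gamma/2$ from Eq.~\eqref{eq:blocks} proves Eq.~\eqref{eq:gate}. The number of queries is $O(LT)=O(s)$, which is Eq.~\eqref{eq:cost}, and the pointer has $\log_2T=O(\log\log(s/\gamma))$ qubits.

\section{Differentiating a Circuit with Respect to the Trace}
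\label{app:score}

Here we prove Eq.~\eqref{eq:key}. Let $\mathcal H=\mathbb C^N\otimes\mathbb C^M$, and let $\|\cdot\|_F$ be the unnormalised Frobenius norm. The notation $O^*(\cdot)$ hides a fixed polynomial in $qM/\eta$.

\subsection{The subspace that reads one sign}

To keep certain Gram matrices invertible, we add a weak extra input before every query. Let $J_0,\dots,J_q$ be the coordinate maps from $\mathcal H^{\oplus(q+1)}$ onto $\mathcal H$, and define
\begin{equation}
Y_1=V_0J_0+\sqrt\eta\,J_1,\qquad Y_{t+1}=V_tOY_t+\sqrt\eta\,J_{t+1}\quad(t<q),\qquad \tilde X=V_qOY_q .
\end{equation}
Then $\tilde XJ_0^\dagger=X$ and $\|\tilde X\|_F^2\le\|X\|_F^2+q\eta NM$. Stacking the $Y_t$ into one operator gives $\mathsf Y=R\,\Theta$, where
\begin{equation}
R=(I-\mathsf L\mathsf O)^{-1},\qquad \mathsf L=\sum_{t<q}\ketbra{t+1}{t}\otimes V_t,\qquad \mathsf O=I_q\otimes O,\qquad \Theta=\ket1\otimes V_0J_0+\sqrt\eta\sum_{t=1}^q\ket t\otimes J_t .
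\end{equation}
We have $\|R\|\le q$, $\|R^{-1}\|\le2$ and $\eta\le\Theta\Theta^\dagger\le2$. For every choice of signs, therefore,
\begin{equation}
\eta/4\le\Gamma\le2q^2,\qquad \Gamma=\mathsf Y\mathsf Y^\dagger .
\label{eq:gram}
\end{equation}
Let $P_x=I_q\otimes\bra{e_x}\otimes I_M$, and set
\begin{equation}
v_x=P_x\mathsf Y,\qquad \Gamma_{xy}=v_xv_y^\dagger,\qquad \Pi_x=v_x^\dagger\Gamma_{xx}^{-1}v_x .
\end{equation}
Thus $\Pi_x$ is the orthogonal projector, of rank $qM$, determined by the row space of $v_x$.

Let a prime denote the effect of flipping $z_y$. Since $\mathsf O'-\mathsf O=-2z_yP_y^\dagger\Lambda P_y$, the resolvent identity gives $\mathsf Y'-\mathsf Y=-2z_yR\mathsf LP_y^\dagger\Lambda v_y'$. With $\Delta_{xy}=-2z_yP_xR\mathsf LP_y^\dagger\Lambda$, it follows that
\begin{equation}
v_y'=(I-\Delta_{yy})^{-1}v_y,\qquad v_x'=v_x+C_{xy}v_y,\qquad C_{xy}=\Delta_{xy}(I-\Delta_{yy})^{-1}.
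\label{eq:flip}
\end{equation}
Every $\Delta_{xy}$ is strictly lower triangular in the time index. The inverse therefore exists, and every $C_{xy}$ is strictly lower triangular too. The inverse equals $v_y'v_y^\dagger\Gamma_{yy}^{-1}$, so its norm is $O^*(1)$ by Eq.~\eqref{eq:gram}.

The first relation in Eq.~\eqref{eq:flip} shows that $\Pi_y$ does not depend on $z_y$. Moreover, both terms of $\tilde X'-\tilde X=V_q(O'-O)Y_q+V_qO'(Y_q'-Y_q)$ have $v_y$ as a right factor. Hence $\tilde X(I-\Pi_y)$ does not depend on $z_y$ either.

For any function $g$ of the signs, $(1-m^2)\,\partial_m\E g=\sum_x\E[(z_x-m)g]$. The parts that do not depend on $z_x$ drop out of the $x$th term, leaving
\begin{equation}
(1-m^2)\,\partial_m\E\tr X=\E\tr\big(\tilde X\,\mathsf S\,J_0^\dagger\big),\qquad \mathsf S=\sum_x(z_x-m)\Pi_x .
\label{eq:score}
\end{equation}
It remains to bound $\E\tr\mathsf S^2$. Its diagonal terms sum to $(1-m^2)qNM$.

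\subsection{The cross terms}

For $x\ne y$, write $\Pi_x^y$ for $\Pi_x$ after $z_y$ is flipped. Averaging over $z_x$ and $z_y$ first gives
\begin{equation}
\big|\E\big[(z_x-m)(z_y-m)\tr\Pi_x\Pi_y\big]\big|\le\tfrac14\,\E\,\big|\tr\big[(\Pi_x^y-\Pi_x)(\Pi_y^x-\Pi_y)\big]\big| .
\label{eq:cross}
\end{equation}
Let $\chi=\max\{\|C_{xy}\|,\|C_{yx}\|,\|\Gamma_{xy}\|\}$, which is $O^*(1)$. By Eq.~\eqref{eq:flip},
\begin{equation}
\Gamma_{xx}'-\Gamma_{xx}=C_{xy}\Gamma_{yx}+\Gamma_{xy}C_{xy}^\dagger+C_{xy}\Gamma_{yy}C_{xy}^\dagger=O^*(\chi^2).
\end{equation}
Both Gram matrices are at least $\eta/4$, so their inverses also differ by $O^*(\chi^2)$. Substituting into $\Pi_x^y=v_x'^\dagger\Gamma_{xx}'^{-1}v_x'$ yields
\begin{equation}
\Pi_x^y-\Pi_x=\Xi_{xy}+\Xi_{xy}^\dagger+O^*(\chi^2),\qquad \Xi_{xy}=v_x^\dagger\Gamma_{xx}^{-1}C_{xy}v_y=O^*(\chi),
\end{equation}
where the remainder has rank at most $2qM$. The same holds with $x$ and $y$ exchanged.

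The terms of order $\chi^2$ in Eq.~\eqref{eq:cross} now vanish by time ordering:
\begin{equation}
\tr\Xi_{xy}\Xi_{yx}=\tr C_{xy}C_{yx}=0,
\end{equation}
because a product of strictly lower triangular matrices is traceless. The mixed term
\begin{equation}
\tr\Xi_{xy}\Xi_{yx}^\dagger=\tr\big(\Gamma_{xx}^{-1}C_{xy}\Gamma_{yx}C_{yx}^\dagger\Gamma_{yy}^{-1}\Gamma_{yx}\big)
\end{equation}
is $O^*(\chi^4)$, and the other two products are complex conjugates of these. The right-hand side of Eq.~\eqref{eq:cross} is thus $O^*(\E\chi^3)$.

Up to a factor $O^*(1)$, $\chi$ is bounded by the norms of the $(x,y)$ and $(y,x)$ blocks of $R\mathsf L$ and $\Gamma$. These two operators depend on the signs and the basis only through $U$. Each entry of those blocks, or its complex conjugate, therefore has the form $\bra{e_x}Z(U)\ket{e_y}$ with $\|Z(U)\|\le2q^2$.

Conditional on the signs, on $U$ and on $e_x$, the vector $e_y$ is uniform on the unit sphere of a subspace of dimension $r=\#\{x'\ne x:z_{x'}=z_y\}$. The conditional fourth moment of the entry is then at most $2\|Z\|^4/r^2$. Given $z_y$, the variable $r-1$ is binomial with $N-2$ trials and success probability $p\ge1/4$, so
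\begin{equation}
\E\,r^{-2}\le2\,\E\frac1{r(r+1)}\le\frac2{p^2N(N-1)}\le\frac{64}{N^2}.
\end{equation}
Summing over entries gives $\E\chi^4=O^*(N^{-2})$, and hence $\E\chi^3=O^*(N^{-3/2})$. There are fewer than $N^2$ pairs $x\neq y$, so
\begin{equation}
\frac{\E\tr\mathsf S^2}{NM}\le(1-m^2)\,q+O^*(N^{-1/2}).
\end{equation}
Applying the Cauchy-Schwarz inequality to Eq.~\eqref{eq:score}, with $1-m^2\ge3/4$, proves Eq.~\eqref{eq:key}.

\section{From One Run to Many}
\label{app:runs}

Here we prove Eq.~\eqref{eq:lower}. A run without queries has outcomes independent of $U$ and can be absorbed into the classical randomness, so there are at most $Q$ runs. Replace $\rho$ by $(1-\nu)\rho+\nu I/d$ with $\nu=1/(100Q)$. This does not increase $\kappa$, and it changes the distribution of the transcript by at most $1/100$ in total variation. Every outcome of a run now has probability at least $\nu/M$.

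\subsection{Fisher information of a run}

Fix a run, including its random gates, with $1\le q\le Q$ queries. Let $p_U(i)=\tau(AW^\dagger E_iW)$. Flipping one sign changes $W$ by an operator of rank at most $qM$. It therefore changes $W^\dagger E_iW$ by an operator of rank at most $2qM$ and norm at most one, and changes $p_U(i)$ by at most $2qd/N$. It follows that $|\partial_mp_m(i)|\le qd$, and that $\|B\|\le\beta_0$ with $\beta_0=qdM/\nu$.

Apply Eq.~\eqref{eq:key} to $X=W^\dagger BW(A-c)/(\beta_0d)$, which contains $2q$ queries separated by contractions. By Eq.~\eqref{eq:kappa},
\begin{equation}
(\beta_0d)^2\,\E\,\tau(X^\dagger X)\le\kappa\,\E\,\tau(AW^\dagger B^2W)=\kappa F .
\end{equation}
Together with Eq.~\eqref{eq:fisher} this gives
\begin{equation}
F^2\le\tfrac43(2q+\zeta)\big(\kappa F+2q\eta\beta_0^2d^2\big).
\end{equation}
Choose $\eta$ so that $2q\eta\beta_0^2d^2=1/(48Q^2)$. Then $1/\eta$ is polynomial in $QM$, and the hypothesis on $n$ ensures $\zeta\le q/4$. Solving the quadratic inequality, we find for all $m\in[0,1/2]$
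\begin{equation}
F\le q\left(3\kappa+\frac1{4Q}\right).
\label{eq:runfisher}
\end{equation}

\subsection{Reusing the same input}

Call the protocol \textit{resampled} if every run receives an independent $U$ from the ensemble~\eqref{eq:ensemble}. By the chain rule and Eq.~\eqref{eq:runfisher}, the transcript of the resampled protocol has Fisher information at most $3\kappa Q+1/4$. The probability of any event consequently changes between $m=0$ and $m=3\eps$ by at most
\begin{equation}
\tfrac32\,\eps\sqrt{3\kappa Q+1/4}.
\label{eq:gap}
\end{equation}

Resampling has little effect, because $p_U$ is concentrated. For fixed signs, $p_U(i)$ is a $4q$-Lipschitz function, in Frobenius norm, of the unitary with columns $e_x$. An $\ell$-Lipschitz function of a Haar unitary in dimension $N$ has variance $O(\ell^2/N)$~\cite{meckes}. The Efron-Stein inequality bounds the variance due to the signs by $O(q^2d^2/N)$. The expected total variation distance between $p_U$ and $p_m$ is thus $O(Mqd/\sqrt N)$.

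Now resample the runs one at a time, starting with the first. When a given run is replaced, all earlier outcomes are independent of the shared $U$, and so is the choice of its circuit. The preceding bound therefore applies at each step. The actual and resampled transcripts differ by $O(Q^2Md/\sqrt N)$.

By Chebyshev's inequality, $|\tau(U)-m|<\eps/2$ except with probability $4/N\eps^2$. For an $(\eps,1/3)$-accurate protocol, the probability of an output above $3\eps/2$ therefore increases by at least $1/3-8/N\eps^2$ between $m=0$ and $m=3\eps$. After modifying $\rho$ and resampling, the increase is at least
\begin{equation}
\frac13-\frac1{50}-\frac8{N\eps^2}-O\!\left(\frac{Q^2Md}{\sqrt N}\right)\ge\frac14,
\end{equation}
by the hypothesis on $n$. Comparing with Eq.~\eqref{eq:gap} and using $\eps\le1/6$ gives $\kappa Q\eps^2\ge1/144$.

\section{Attaining the Bound for Every Logical State}
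\label{app:attain}

Here we prove Eq.~\eqref{eq:upper}. Let $\Delta=\lambda_{\max}-\lambda_{\min}$, and note that $\lambda_{\max}/\Delta^2\le d/\kappa$. Rotate the logical qubits so that $\ket{+,0}$ and $\ket{-,0}$ are eigenvectors of $\rho$ with eigenvalues $\lambda_{\max}$ and $\lambda_{\min}$. The first qubit will be the control. With $\Pi$ the projector onto the span of these two vectors,
\begin{equation}
\rho=\lambda_{\min}I+\Delta\ketbra{+,0}{+,0}+\rho',\qquad 0\le\rho'\le\Delta(I-\Pi).
\label{eq:split}
\end{equation}
We measure $\sigma^x\Pi$ or $\sigma^y\Pi$, with the Pauli operator acting on the control. After any unital channel $\mathcal E$, these observables have second moment $\tr[\Pi\,\mathcal E(\rho)]\le2\lambda_{\max}$. They are traceless, so the first term of Eq.~\eqref{eq:split} does not contribute to their means.

If $k\le c_0$, apply a single query controlled on the first qubit. This preserves $\Pi$, and the mean of $\sigma^x\Pi$ is $\Delta\mu$. Hence $O(\lambda_{\max}/\Delta^2\eps^2)$ runs suffice, which is $O(1/\kappa\eps^2)$ because $d$ is bounded.

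If $k>c_0$, apply the gate of Eq.~\eqref{eq:gate} with $b=k-1-c_0$ and $\gamma=2^{-10}$. Let $\mathcal E$ be the resulting channel on the logical qubits. Each state in the range of $\Pi$ remains there with probability at least $1-\gamma$. Unitality then limits the flow in the opposite direction:
\begin{equation}
\tr[\Pi\,\mathcal E(I-\Pi)]=2-\tr[\Pi\,\mathcal E(\Pi)]\le2\gamma .
\end{equation}
The two means, divided by $\Delta$, are therefore within $2\sqrt\gamma+2\gamma<1/8$ of $\cos t\mu$ and $-\sin t\mu$. A median of means over $O((d/\kappa)\ln(1/\delta'))$ runs estimates $e^{it\mu}$ with error below $1/2$, except with probability $\delta'$.

We combine these estimates as in robust phase estimation~\cite{higgins,KLY}. Let $j_0=\lceil\log_2(2/\eps)\rceil$. For $j=0,\dots,j_0$, use $t=2^j$ and $\delta'=2^{j-j_0}/12$. With probability at least $5/6$ all the estimates succeed. Output any $\tilde\mu\in[-1,1]$ for which every $e^{i2^j\tilde\mu}$ is at distance less than $1/2$ from its estimate.

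On success, each $2^j(\tilde\mu-\mu)$ is at distance less than $\pi/3$ from a multiple of $2\pi$. That multiple is zero for $j=0$, because $|\tilde\mu-\mu|\le2$, and by induction it is zero for every $j$. Hence $|\tilde\mu-\mu|<2^{-j_0}\pi/3<\eps$. By Eq.~\eqref{eq:cost} the total number of queries is
\begin{equation}
\frac d\kappa\sum_{j=0}^{j_0}(j_0-j+1)\,O\!\left(2^j+\frac{4^j}d\right)=O\!\left(\frac d{\kappa\eps}+\frac1{\kappa\eps^2}\right).
\end{equation}
The only auxiliary qubits are those of the pointer, of which there are $O(\log\log(1/\eps))$.

\end{document}
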